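\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathscr D}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[The $L^2$ estimate for the $k$-Cauchy-Fueter complex in $\mathbb H^n$]
{The $L^2$ estimate and the Neumann problem for the $k$-Cauchy-Fueter complex over pseudoconvex domains in $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove quaternionic versions of H\"ormander's $L^2$ existence theorem and of Kohn's global regularity theorem in every dimension $n\geq2$. For all $k\geq0$ and in all positive degrees, the non-homogeneous equations of the $k$-Cauchy-Fueter complex are solved without loss of derivatives in every Sobolev space, and smoothly up to the boundary. The domain is smooth, bounded and weakly pseudoconvex, and the null vectors of its Levi forms satisfy a condition which is automatic for convex and for strictly pseudoconvex domains. This gives the $L^2$ estimate and solves the Neumann problem, as W.~Wang did in $\mathbb R^4$. On strictly pseudoconvex domains the solutions gain half a derivative. In Sobolev spaces of sufficiently negative order no condition on null vectors is needed.
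\end{abstract}
\maketitle

\section{Introduction}
Much of complex analysis in several variables rests on two theorems about the $\overline\partial$-equation over a smooth bounded pseudoconvex domain. It is solvable in $L^2$ (H\"ormander \cite{H1}), and it is solvable in Sobolev spaces and smoothly up to the boundary (Kohn \cite{K}). This paper establishes such theorems for the $k$-Cauchy-Fueter complex in several quaternionic variables.

On $\mathbb H^n=\mathbb R^{4n}$ let $(Z_{AA'})$, $A=0,\ldots,2n-1$, $A'=0',1'$, be the $2n\times2$ matrix with blocks
\begin{equation}\label{eq:Z}
\begin{pmatrix}
\partial_{4l+1}+i\partial_{4l+2}&-\partial_{4l+3}-i\partial_{4l+4}\\
\partial_{4l+3}-i\partial_{4l+4}&\partial_{4l+1}-i\partial_{4l+2}
\end{pmatrix},\qquad l=0,\ldots,n-1.
\end{equation}
With $(e_A)$ the standard basis of $\C^{2n}$, put $d^{0'}=\sum_AZ_{A1'}e_A\wedge$ and $d^{1'}=-\sum_AZ_{A0'}e_A\wedge$. We view $\odot^p\C^2$ as the homogeneous polynomials of degree $p$ in $z_{0'},z_{1'}$. For $k\geq0$, the \emph{$k$-Cauchy-Fueter complex} \cite{W1,W4} consists of the operators $\D_j$ from $\V_j$-valued to $\V_{j+1}$-valued functions, where
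\[
\V_j=\begin{cases}\odot^{k-j}\C^2\otimes\Lambda^j\C^{2n},&0\le j\leq k,\\
\odot^{j-k-1}\C^2\otimes\Lambda^{j+1}\C^{2n},&j>k,\end{cases}
\qquad
\D_j=\begin{cases}\sum_{A'}\partial_{z_{A'}}d^{A'},&j<k,\\ d^{0'}d^{1'},&j=k,\\ \sum_{A'}z_{A'}d^{A'},&j>k.\end{cases}
\]
The order of $\D_j$ is $m_j=1$ for $j\neq k$, and $m_k=2$. Note that $\V_j=0$ for $j>2n$. For $k=1$, $\D_0$ is the classical Cauchy-Fueter operator. For $j\geq1$ we want to solve
\begin{equation}\label{eq:main}
\D_{j-1}u=f\qquad\text{under the compatibility condition}\qquad \D_jf=0 .
\end{equation}

For $n=1$, Chang, Markina and Wang \cite{CMW} solved the case $j=1$ on smooth bounded domains up to a finite dimensional obstruction. Wang \cite{W3} then proved an $L^2$ estimate and solved the Neumann problem on $k$-pseudoconvex domains. Li and Zhang \cite{LZ} showed that for $n=1$, $k=2$, solvability in $C^\infty(\Omega)$ is equivalent to $H^3(\Omega,\mathbb R)=0$.

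For $n\geq2$, equation \eqref{eq:main} is solvable in $C^\infty(\Omega)$ on convex open sets by the theory of constant coefficient systems (cf.\ \cite{CSSS,W1}, and \cite{LZ2} for recent applications). There is also a Gaussian weighted estimate on the whole space \cite{W2}. The $L^2$ estimate over domains was left open in \cite[Remark 4.1(2)]{W3}, because integration by parts produces a negative term which is controlled there only for $n=1$. We have not found such an estimate in the later literature.

Let $\Omega\subset\mathbb H^n$ be a bounded domain with $C^\infty$ boundary $M$. Let $\nu$ be the outer unit normal and $S(X,X')=d\nu(X)\cdot X'$ the second fundamental form. Let $\mathbb S$ be the $2$-sphere of complex structures on $\mathbb H^n$ given by right multiplication by unit imaginary quaternions. For $I\in\mathbb S$ and $x\in M$, the usual Levi form of $M$ with respect to $I$ is
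\[
L_I(X,X')=S(X,X')+S(IX,IX'),\qquad X,X'\in T^I_x:=T_xM\cap I\,T_xM .
\]
The quaternionic tangent space $H_x=\bigcap_IT_x^I$ has real dimension $4n-4$. We call $\Omega$ \emph{(strictly) pseudoconvex} if $L_I$ is positive semidefinite (definite) on $H_x$ for all $x\in M$ and $I\in\mathbb S$. Unlike the notion in \cite{W3}, this does not depend on $k$. We also use the following condition.
\begin{itemize}
\item[$(*)$] There is a nonempty open set $\mathcal U\subset\mathbb S$ such that, for $I\in\mathcal U$ and $x\in M$, every $X\in H_x$ with $L_I(X,X)=0$ lies in the kernel of $L_I$ on $T_x^I$.
\end{itemize}
By the Cauchy-Schwarz inequality, $(*)$ holds if $\Omega$ is pseudoconvex in the complex sense for an open set of structures $I$. So convex domains are pseudoconvex and satisfy $(*)$. The same is true whenever the two smallest principal curvatures have nonnegative sum. Condition $(*)$ also holds, vacuously, if for a single $I$ the form $L_I$ is positive definite on every $H_x$.

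Let $W^s(\Omega)$, $s\in\mathbb R$, be the restriction to $\Omega$ of the $L^2$ Sobolev space $W^s(\mathbb R^{4n})$.

\begin{thm}\label{thm:main}
Let $n\geq2$, $k\geq0$, $j\geq1$ and $m=m_{j-1}$. Let $\Omega\subset\mathbb H^n$ be a bounded pseudoconvex domain with smooth boundary.
\begin{enumerate}
\item Suppose that $(*)$ holds. For every $s\in\mathbb R$ and every $\D_j$-closed $f\in W^s(\Omega,\V_j)$, there is a solution of $\D_{j-1}u=f$ with
\begin{equation}\label{eq:sob}
\|u\|_{W^{s+m-1}(\Omega)}\leq C_s\|f\|_{W^s(\Omega)} .
\end{equation}
If $f$ is smooth on $\overline\Omega$, there is a solution which is smooth on $\overline\Omega$.
\item If $\Omega$ is strictly pseudoconvex, $W^{s+m-1}$ can be replaced by $W^{s+m-1/2}$ in \eqref{eq:sob}.
\item Without $(*)$, there is $s_0\in\mathbb R$ such that \eqref{eq:main} is solvable with the estimate \eqref{eq:sob} for all $s\leq s_0$.
\end{enumerate}
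\end{thm}

Let $\varphi$ be a bounded real weight, for example $\varphi=0$. Consider the $\D_j$, with their maximal domains, on the spaces $L^2_\varphi(\Omega,\V_j)$ defined by $e^{-\varphi}dV$. The \emph{Neumann problem} is to invert $\Box_\varphi=\D_{j-1}\D_{j-1}^*+\D_j^*\D_j$, where the adjoints are Hilbert space adjoints.

\begin{thm}\label{thm:neumann}
Under the assumptions of Theorem \ref{thm:main}\,(1), there is $C>0$ such that
\begin{equation}\label{eq:L2}
\|f\|_\varphi^2\leq C\left(\|\D_{j-1}^*f\|_\varphi^2+\|\D_jf\|_\varphi^2\right),\qquad f\in{\rm Dom}(\D_{j-1}^*)\cap{\rm Dom}(\D_j).
\end{equation}
The operator $\Box_\varphi$ has a bounded self-adjoint inverse $N_\varphi$. For $\D_j$-closed $f$, the solution of \eqref{eq:main} of least norm is $\D_{j-1}^*N_\varphi f$. If $\Omega$ is strictly pseudoconvex, $N_\varphi$ is compact.
\end{thm}

The constants depend on $\Omega$ and are not explicit. We do not know whether $(*)$ can be dropped for $s>s_0$, and we do not discuss the necessity of pseudoconvexity.

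Instead of integrating by parts in $\Omega$, we reduce \eqref{eq:main} to harmonic data. On boundary values of harmonic functions the derivatives $\partial_l$ become pseudodifferential operators which commute exactly, so algebraic identities between symbols remain true for operators. Microlocally this turns our complex into a Koszul complex, for which there is a Bochner identity. The resulting estimate makes the cohomology finite dimensional, and a topological argument shows that it vanishes.

The microlocal study of complexes with simple characteristics through a Levi matrix goes back to Guillemin and Sternberg \cite{GS} (see also \cite{R}), who treated subelliptic estimates. Large weights and the regularity argument in Section 4.2 follow Kohn \cite{K}. Microlocal weights were combined with the sharp G\aa rding inequality for $\overline\partial_b$ in \cite{N,HR}. The comparison of finite dimensional cohomology with de Rham cohomology is in the spirit of Ogus \cite{O}, and the Morse theory is modelled on Andreotti and Frankel \cite{AF}.

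Section 2 contains the algebra of the complex and the reduction to the boundary. In Section 3 we compute the Levi matrix, construct the weights and bound the topology of $\Omega$. Section 4 proves the estimate on the boundary and the two theorems.

\section{Preliminary}

\subsection{The symbol complex}
We replace $\partial_l$ by $\zeta_l$ and regard $\D_j$ as a matrix over $R=\C[\zeta_1,\ldots,\zeta_{4n}]$. The dot product and $S$ are extended complex bilinearly, so that $\Delta=\zeta\cdot\zeta$. Formula \eqref{eq:Z} gives an isomorphism $\zeta\mapsto Z(\zeta)$ of $\C^{4n}$ onto the $2n\times2$ matrices. We have $|Z(\zeta)|^2=2|\zeta|^2$, and $\Delta$ is the sum of the determinants of the blocks. We write $\zeta=y\otimes\pi$ if $Z(\zeta)$ is the product of a column $y$ and a row $\pi$.

For $I\in\mathbb S$, the $(-i)$-eigenspace
\[
E_I=\{X+iIX;\ X\in\mathbb R^{4n}\}
\]
is its own annihilator for the dot product. Each block of $Z$ is the standard representation of $\mathbb H$, so $I$ acts on $Z(\zeta)$ as right multiplication by a trace-free element of ${\rm SU}(2)$. Hence $E_I=\{y\otimes\pi;\ y\in\C^{2n}\}$ for an eigenrow $\pi$, and $I\mapsto[\pi]$ identifies $\mathbb S$ with $\C P^1$. Thus
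\[
\X:=\bigcup_{I\in\mathbb S}E_I=\{\zeta;\ {\rm rank}\,Z(\zeta)\leq1\}.
\]
Away from $0$ this cone is smooth of dimension $2n+1$. There its ideal is generated by the ideal $\mathcal I\subset R$ of $2\times2$ minors.

The transpose of $(\V_j\otimes R,\D_j)$ is the $k$-th complex of the Eagon-Northcott family of a generic map $\phi:R^{2n}\to R^2$. It is a free resolution of $R/\mathcal I$ for $k=0$, and of ${\rm Sym}^k({\rm coker}\,\phi)$ for $k\geq1$ \cite[Section A2.6, Theorem A2.10]{E}. These modules are annihilated by $\mathcal I$. At a point of $\X\setminus0$ they are locally isomorphic to $R/\mathcal I$, because ${\rm coker}\,\phi$ is.

A quotient of homogeneous polynomials is called \emph{regular} at $\zeta^0$ if its denominator does not vanish there.

\begin{lem}\label{lem:alg}
{\rm(1)} There are matrices $h_j:\V_j\to\V_{j-1}$ of homogeneous polynomials of degree $2-m_{j-1}$ such that $h_1\D_0=\Delta$ and $\D_{j-1}h_j+h_{j+1}\D_j=\Delta$ for $j\geq1$.

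{\rm(2)} Let $\zeta^0\neq0$, and let $l$ be a linear form with $l(\zeta^0)\neq0$. There are matrices $G_j$, with $G_j^{\pm1}$ regular at $\zeta^0$ of degree $0$, such that
\begin{equation}\label{eq:normal}
G_{j+1}\D_j=l^{m_j-1}\,\mathbf K_jG_j,\qquad \mathbf K_j=K_j\oplus l\,\Upsilon_j .
\end{equation}
Here $(\Upsilon_j)$ is an exact complex of constant matrices. If $\zeta^0\notin\X$, the summand $K_j$ is absent. If $\zeta^0\in\X$, it is the Koszul differential $\sum_{\alpha=0}^{2n-2}p_\alpha\,\eta^\alpha\wedge$ on $\Lambda^j\C^{2n-1}$, where $(\eta^\alpha)$ is the standard basis. The $p_\alpha$ are regular of degree $1$ and define $\X$ near $\zeta^0$ with independent differentials, and $p_0=\Delta/l$.

{\rm(3)} Let $\zeta^0\in\X$, and let $\iota$ denote the coefficient of $\eta^0$ in degree one. Then $\iota G_1=c\,h_1+c'\D_1$ for regular rows $c,c'$ of degrees $m_0-2$ and $-m_1$.
\end{lem}

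\begin{proof}
(1) Since $\Delta\in\mathcal I$, multiplication by $\Delta$ is null-homotopic on the graded resolution. Transpose a homogeneous homotopy.

(2) Localize at $[\zeta^0]$ in projective space, using $l$ to remove the shifts of degree. A finite free resolution over a local ring is the direct sum of the minimal resolution and a trivial complex \cite[Theorem 20.2]{E}. The minimal resolution is zero if $\zeta^0\notin\X$. Otherwise it is the Koszul complex of any $2n-1$ independent equations of $\X$. Since $\Delta$ vanishes on $\X$ and $d\Delta(\zeta^0)\neq0$, it may be taken as the first equation.

(3) Let $\iota_0$ be the projection onto $\Lambda^0\C^{2n-1}$, and put $c=l^{m_0-2}\iota_0G_0$. By \eqref{eq:normal}, $\iota G_1\D_0=c\Delta=ch_1\D_0$. So the row $\iota G_1-ch_1$ annihilates $\D_0$. By exactness of the localized resolution it has the form $c'\D_1$.
\end{proof}

\subsection{Reduction to the boundary}
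By extension and convolution with the Newton kernel, $\Delta$ maps $W^{s+2}(\Omega)$ onto $W^s(\Omega)$ and $C^\infty(\overline\Omega)$ onto itself.

\begin{lem}\label{lem:harm}
Let $j\geq1$, and let $f\in W^s(\Omega,\V_j)$ be $\D_j$-closed. There is $u_1\in W^{s+m_{j-1}}(\Omega,\V_{j-1})$ such that $f'=f-\D_{j-1}u_1$ is harmonic, and such that $h_1f'=0$ if $j=1$. If $f$ is smooth on $\overline\Omega$, so is $u_1$.
\end{lem}
\begin{proof}
Solve $\Delta u_1=h_jf$. Then $\Delta f=\D_{j-1}h_jf=\Delta\D_{j-1}u_1$. For $j=1$ we have $h_1f'=h_1f-\Delta u_1=0$.
\end{proof}

We use two standard facts (cf.\ \cite{S}, \cite[Chapter 11]{G}). For every real $s$, the Poisson operator $\mathcal P$ maps $W^{s-1/2}(M)$ isomorphically onto the harmonic functions in $W^s(\Omega)$. The Dirichlet-to-Neumann operator is a classical pseudodifferential operator with principal symbol $|\xi|$.

Define $T=(T_1,\ldots,T_{4n})$ by $\partial_l\mathcal P=\mathcal PT_l$. The $T_l$ are classical operators of order one on $M$, and
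\begin{equation}\label{eq:T}
[T_l,T_{l'}]=0,\qquad \sum_lT_l^2=0 .
\end{equation}
If $T_x^*M$ is identified with $T_xM\subset\mathbb R^{4n}$, the principal symbol of $T$ is
\begin{equation}\label{eq:zeta}
\zeta(x,\xi)=|\xi|\nu(x)+i\xi .
\end{equation}
Functions of $\zeta$ are regarded as functions on $T^*M\setminus0$ by \eqref{eq:zeta}.

Fix $j\geq1$, write $m=m_{j-1}$, and put
\[
A=\D_{j-1}(T),\qquad B=\D_j(T)\ \ \text{if } j\geq2,\qquad B=\big(\D_1(T),h_1(T)\big)\ \ \text{if } j=1 .
\]
Then $BA=0$ by Lemma \ref{lem:alg}\,(1) and \eqref{eq:T}. Our main task is to prove the vanishing of
\begin{equation}\label{eq:Hs}
\mathcal H_s^j=\frac{\{f\in W^s(M,\V_j);\ Bf=0\}}{\{Au;\ u\in W^{s+m-1}(M,\V_{j-1}),\ Au\in W^s\}} .
\end{equation}

\section{The Levi matrix, weights and pseudoconvexity}
In this section $\Omega$ is pseudoconvex. We put $\{p,q\}=\partial_\xi p\cdot\partial_xq-\partial_xp\cdot\partial_\xi q$, so that a commutator of scalar operators has principal symbol $\frac1i\{p,q\}$.

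\subsection{The Levi matrix}
We have $\zeta(x,\xi)\in E_I$ exactly when $\xi=|\xi|I\nu(x)$. So the \emph{characteristic set} $\Sigma=\{\zeta\in\X\}$ is a closed conic submanifold of $T^*M\setminus0$, diffeomorphic to $M\times\mathbb S\times\mathbb R_+$. For $a\in\C^{4n}$ let
\[
\widehat a=a-(a\cdot\nu)\zeta/|\xi|
\]
be the projection of $a$ onto $T_xM\otimes\C$ along $\zeta$.

\begin{prop}\label{prop:levi}
{\rm(1)} Let $p,q$ be holomorphic functions of $\zeta$ with gradients $a,a'$. Then
\[
\{p,x\}=i\widehat a,\qquad \{p,q\}=0,\qquad \{p,\overline q\}=2i|\xi|\,S\big(\widehat a,\overline{\widehat{a'}}\big).
\]
{\rm(2)} Let $\rho=(x,|\xi|I\nu)\in\Sigma$, and let $a_\alpha$ be the gradients of the functions $p_\alpha$ of Lemma \ref{lem:alg} at $\zeta(\rho)$. Then $\widehat a_1,\ldots,\widehat a_{2n-2}$ is a basis of $\{X+iIX;\ X\in H_x\}$.
\end{prop}
\begin{proof}
(1) Differentiating \eqref{eq:zeta} in $\xi$ gives $\partial_\xi p=i\widehat a$. If $\xi$ is parallel transported in a direction $X\in T_xM$, its derivative in $\mathbb R^{4n}$ is $-S(X,\xi)\nu$. So the horizontal derivative of $\zeta$ is $|\xi|d\nu(X)-iS(X,\xi)\nu$, and that of $p$ is $|\xi|S(X,\widehat a)$. Poisson brackets can be computed with horizontal derivatives in place of $\partial_x$. The formulas now follow from the symmetry of $S$.

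(2) The tangent space of $\X$ at $\zeta=|\xi|(\nu+iI\nu)$ contains $E_I$. By varying $I$ we see that it also contains $J\nu$ for all $J\in\mathbb S$ orthogonal to $I$. Hence $a_\alpha$ and $\widehat a_\alpha$ lie in $E_I$ and annihilate these vectors $J\nu$. Moreover $\widehat a_\alpha$ annihilates $\nu$ and $\zeta$, hence $I\nu$. So it lies in $E_I\cap(H_x\otimes\C)$, which has dimension $2n-2$. The kernel of $a\mapsto\widehat a$ is $\C\zeta=\C a_0$, so $\widehat a_1,\ldots,\widehat a_{2n-2}$ are independent.
\end{proof}

From now on Greek indices run from $1$ to $2n-2$. Near $\rho$ define the \emph{Levi matrix} $\ell_{\alpha\beta}=\frac1i\{p_\alpha,\overline p_\beta\}$. To $v\in\C^{2n-2}$ we associate the function $p$ and the vector $X\in H_x$ given by
\begin{equation}\label{eq:pX}
p=\sum\overline v_\alpha p_\alpha,\qquad \sum\overline v_\alpha\widehat a_\alpha=X+iIX .
\end{equation}
On $\Sigma$ we get $\langle\ell v,v\rangle=\frac1i\{p,\overline p\}=2|\xi|L_I(X,X)\geq0$.

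Near $\rho$ the set $\Sigma$ is given by $p_1=\cdots=p_{2n-2}=0$. The real and imaginary parts of these functions have independent differentials, because $\partial_\xi p_\alpha=i\widehat a_\alpha$ and $E_I\cap\overline{E_I}=0$. Let $\ell^0$ be the pull-back of $\ell|_\Sigma$ by a homogeneous local retraction onto $\Sigma$. By Taylor's formula, on a conic neighborhood of $\rho$,
\begin{equation}\label{eq:ell}
\ell=\ell^0+\sum_\gamma\left(Q_\gamma p_\gamma+Q_\gamma^*\overline p_\gamma\right),\qquad \ell^0\geq0,
\end{equation}
with smooth matrices $Q_\gamma$ homogeneous of degree $0$.

\subsection{Weights}
For a real function $w$ on $T^*M\setminus0$ put $u_\alpha=\frac1{2i}\{p_\alpha,w\}$, and define the Hermitian matrix
\begin{equation}\label{eq:b}
b(w)=\frac1i\Big(\{u_\alpha,\overline p_\beta\}+\{p_\alpha,\overline u_\beta\}\Big)_{\alpha,\beta}-\sum_\gamma\left(Q_\gamma u_\gamma+Q_\gamma^*\overline u_\gamma\right).
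\end{equation}
It will play the role of the complex Hessian of the weight. We call $w$ \emph{admissible} if $\langle b(w)v,v\rangle>0$ at every $\rho\in\Sigma$, for every $v\neq0$ with $\ell(\rho)v=0$.

\begin{prop}\label{prop:weight}
{\rm(1)} If $(*)$ holds, there is an admissible weight homogeneous of degree $0$ in $\xi$.

{\rm(2)} In general, $w=|x|^2+\kappa\log|\xi|^2$ is admissible for large $\kappa>0$.
\end{prop}

\begin{proof}
Fix $\rho=(x,|\xi|I\nu)$ and $v\neq0$ with $\ell(\rho)v=0$. Let $p$ and $X\neq0$ be given by \eqref{eq:pX}. Put
\[
Y=\{p,\cdot\},\qquad Y'=\sum_\gamma\langle Q_\gamma(\rho)v,v\rangle\{p_\gamma,\cdot\}.
\]
The condition $\ell(\rho)v=0$ says that $\overline Yp_\gamma(\rho)=0$ for all $\gamma$.

\emph{Step 1: a formula for $b(w)$.} The nonnegative function $\langle\ell^0v,v\rangle$ vanishes at $\rho$, and hence so does its differential. By the Jacobi identity and \eqref{eq:ell}, $[Y,\overline Y]=i(Y'+\overline{Y'})$ at $\rho$. Therefore, at $\rho$,
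\[
\langle b(w)v,v\rangle=\tfrac12(Y\overline Y+\overline YY)w+\tfrac i2(Y'-\overline{Y'})w=(\overline YY+iY')w=:\mathscr Lw .
\]
The middle expression shows that the functional $\mathscr L$ commutes with complex conjugation.

Call a function $F$ near $\rho$ a \emph{CR function} if each $\{p_\alpha,F\}$ is a smooth linear combination of the $p_\gamma$. For such $F$ we have $YF=Y'F=\overline YYF=0$ at $\rho$, so $\mathscr LF=\mathscr L\overline F=0$. Holomorphic functions of $\zeta$ are CR functions, and so are smooth multiples of the $p_\gamma$. It follows that $\mathscr L$ annihilates all functions vanishing on $\Sigma$. If $w=\Psi(F_1,\ldots,F_r)$ on $\Sigma$, with $\Psi$ smooth and $F_a$ CR functions, the chain rule now gives
\begin{equation}\label{eq:chain}
\mathscr Lw=\sum_{a,a'}\frac{\partial^2\Psi}{\partial F_a\partial\overline F_{a'}}\;\overline YF_a\;\overline{\overline YF_{a'}} .
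\end{equation}

\emph{Step 2: twistor coordinates.} Interchanging the two columns if necessary, we may assume that $I$ corresponds to $\pi=(1,\tau)$ with $|\tau|\leq1$. Extend $\tau$ to a regular function of $\zeta$, as the quotient of the two entries in a nonzero row of $Z(\zeta)$. Put
\[
\omega_A=x\cdot\big(e_A\otimes(1,\tau)\big),\qquad A=0,\ldots,2n-1 .
\]
By Proposition \ref{prop:levi}, $\{p_\alpha,\omega_A\}=i\widehat a_\alpha\cdot(e_A\otimes(1,\tau))$. The holomorphic functions $a_\alpha\cdot(e_A\otimes(1,\tau))$ and $\zeta\cdot(e_A\otimes(1,\tau))$ vanish on $\X$, so they lie in the ideal generated by $p_0,\ldots,p_{2n-2}$. Since $p_0=0$ on $T^*M\setminus 0$, the $\omega_A$ are CR functions. The vectors $e_A\otimes\pi$ are an orthogonal basis of $E_I$ with squared lengths $|\pi|^2/2$, and $x$ is real. Hence
\[
|x|^2=\frac{4|\omega|^2}{1+|\tau|^2}.
\]

Put $\tau'=\overline Y\tau(\rho)$ and $\omega'=\overline Y\omega(\rho)$. If $\tau'=0$, then $\omega_A'=-i(X-iIX)\cdot(e_A\otimes\pi)$, which is nonzero for some $A$. Thus $(\tau',\omega')\neq0$. By \eqref{eq:chain} and the Cauchy-Schwarz inequality,
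\begin{equation}\label{eq:x2}
\mathscr L|x|^2\geq|\omega'|^2-C|\tau'|^2,
\end{equation}
where $C$ depends only on $\sup_M|x|$.

We claim that $\tau'=0$ if $X$ is in the kernel of $L_I$ on $T^I_x$. For $a\in E_I$ we have $\widehat a=X'+iIX'$ with $X'\in T_x^I$, and Proposition \ref{prop:levi} gives
\[
a\cdot\overline Y\zeta=-2i|\xi|\,S(X'+iIX',X-iIX)=-2i|\xi|\big(L_I(X',X)+iL_I(IX',X)\big)=0 .
\]
So $\overline Y\zeta\in E_I$. Since $\tau$ is constant on $E_I$, the claim follows.

\emph{Step 3: the weights.} For (1), choose a smooth function $\theta$ on $\mathbb S=\C P^1$ whose Laplacian equals $1$ outside $\mathcal U$. This is possible because every smooth function of mean zero is a Laplacian. Let $w$ be a smooth function of degree $0$ which equals $|x|^2+\kappa\theta(I)$ on $\Sigma$. If $I\in\mathcal U$, then $\tau'=0$ by $(*)$, and $\mathscr Lw\geq|\omega'|^2>0$. If $I\notin\mathcal U$, then \eqref{eq:chain} and \eqref{eq:x2} give
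\begin{equation}\label{eq:pos}
\mathscr Lw\geq|\omega'|^2+(c\kappa-C)|\tau'|^2
\end{equation}
with $c>0$ independent of $\rho$ and $v$. This is positive for large $\kappa$.

For (2), let $y$ be the first column of $Z(\zeta)$. On $\Sigma$ we have $4|\xi|^2=|y|^2(1+|\tau|^2)$. The entries of $y$ are CR functions and $\log|y|^2$ is plurisubharmonic. Hence \eqref{eq:pos} holds for every $I$.
\end{proof}

\subsection{The topology of a pseudoconvex domain}
\begin{prop}\label{prop:top}
If $n\geq2$, then $H^q(\Omega,\C)=0$ for $q>2n$.
\end{prop}
\begin{proof}
Suppose that $S$ is negative definite on a subspace of $T_xM$ of dimension $2n+1$. Its intersection $F$ with $H_x$ has dimension at least $2n-2>0$. In $H_x\otimes\C\cong\C^{4n-4}$ the vectors $X+iIX$ form the cone $\X$ of $\mathbb H^{n-1}$, which has dimension $2n-1$. By the projective dimension theorem, this cone meets $F\otimes\C$ in a nonzero vector $X+iIX$. Then $X,IX\in F$ and $L_I(X,X)<0$, a contradiction. So $S$ has at most $2n$ negative eigenvalues.

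Choose a unit vector $e$ such that $x\cdot e$ is a Morse function on $M$. By Morse theory on manifolds with boundary, $\overline\Omega$ is homotopy equivalent to a complex with one cell for each critical point at which $\nu=-e$, of dimension equal to the index. At such a point the Hessian is $S$. So all cells have dimension at most $2n$.
\end{proof}

\section{The $L^2$-estimate and the proof of the main theorems}

\subsection{The $L^2$-estimate on the boundary}
Let $\Lambda=(1+\Delta_M)^{1/2}$, where $\Delta_M\geq0$ is the Laplace-Beltrami operator. In Sections 4.1 and 4.2, $\|\cdot\|$ and $\|\cdot\|_s$ denote the norms of $L^2(M)$ and $W^s(M)$. We treat three cases together.
\begin{itemize}
\item[(a)] $\Omega$ is pseudoconvex with $(*)$, $w$ is given by Proposition \ref{prop:weight}\,(1), $\sigma\in\mathbb R$ is fixed, $t$ is large, and $\Theta=t^{1/2}$.
\item[(b)] $\Omega$ is pseudoconvex, $w$ is given by Proposition \ref{prop:weight}\,(2), $\sigma=0$, $t$ is large, and $\Theta=t^{1/2}$.
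\item[(c)] $\Omega$ is strictly pseudoconvex, $w=0$, $\sigma\in\mathbb R$ is fixed, $t=0$, and $\Theta=\Lambda^{1/2}$.
\end{itemize}
The constants $c,C$, and those implied by $\lesssim$, are independent of $t$. The constant $C_t$ may depend on $t$.

The function $|\xi|^\sigma e^{-tw/2}$ is homogeneous of degree $s$, where $s=\sigma$ in cases (a) and (c), and $s=-t\kappa$ in case (b). Choose an invertible scalar classical operator $\Phi$ with this principal symbol, for example $(F^*F+\Lambda^{-1})\Lambda^s$ with a suitable $F$ of order $0$. Write $P^\Phi=\Phi P\Phi^{-1}$. This operator has the same principal symbol as $P$. Put
\[
\A=A^\Phi\Lambda^{1-m},\qquad \B=\Lambda^{1-m_j}\D_j(T)^\Phi,
\]
and for $j=1$ add to $\B$ the second component $\Lambda^{m_0-1}h_1(T)^\Phi$. These are first order operators whose principal symbols do not depend on $t$, and $\B\A=0$.

All operators act in $L^2(M)$ with maximal domains. Then $\Phi$ induces an isomorphism
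\begin{equation}\label{eq:iso}
\mathcal H^j_s\cong\ker\B/{\rm ran}\,\A .
\end{equation}
We shall use Friedrichs' lemma: there are mollifiers $J_\lambda\to{\rm Id}$ such that $[P,J_\lambda]\to0$ strongly in $L^2(M)$ for every $P$ of order at most one. So Hilbert space adjoints of such operators are formal adjoints with maximal domains. Also, the estimates below extend from smooth functions to all $L^2$ functions for which the right side is finite.

\begin{prop}\label{prop:basic}
In each of the three cases, for all smooth $f$,
\begin{equation}\label{eq:basic}
\|f\|\lesssim\|\Theta^{-1}\A^*f\|+\|\Theta^{-1}\B f\|+C_t\|f\|_{-1}.
\end{equation}
\end{prop}

Fix $\rho\in T^*M\setminus0$ and apply Lemma \ref{lem:alg} at $\zeta(\rho)$. Let $\Gamma$ be a small conic neighborhood of $\rho$, independent of $t$. For each of the finitely many regular functions $p=q/q'$ involved, let $p(T)$ be a classical operator equal to $q(T)q'(T)^{-1}$ microlocally on $\Gamma$. By \eqref{eq:T}, algebraic identities between these functions hold for the operators, modulo operators smoothing on $\Gamma$. We take $p_0(T)=0$. A \emph{cutoff} is a scalar operator of order $0$, independent of $t$, with microsupport in $\Gamma$.

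If $\rho\in\Sigma$, put
\[
P_\alpha=p_\alpha(T)^\Phi,\qquad \K=\sum_{\alpha=1}^{2n-2}P_\alpha\,\eta^\alpha\wedge .
\]
The operator $\K$ acts on functions with values in $\Lambda^q\C^{2n-2}$, which we call $q$-forms. Its square is smoothing on $\Gamma$.

\begin{lem}\label{lem:bochner}
Let $\rho\in\Sigma$ and let $\Gamma$ be small enough. For every cutoff $\chi$ and every smooth $q$-form $g$ with $q\geq1$,
\[
\|\chi g\|\lesssim\|\Theta^{-1}\K\chi g\|+\|\Theta^{-1}\K^*\chi g\|+C_t\|g\|_{-1}.
\]
\end{lem}

\begin{proof}
Let $g_1=\chi g$, and let $v_\alpha$ be the contraction of $g_1$ with $\eta^\alpha$. Then $v=(v_\alpha)$ satisfies $\|v\|^2=q\|g_1\|^2$. The anticommutation relations of the exterior algebra give
\begin{equation}\label{eq:bochner}
\|\K g_1\|^2+\|\K^*g_1\|^2=\sum_\alpha\|P_\alpha g_1\|^2+\sum_{\alpha,\beta}\big\langle[P_\alpha,P_\beta^*]v_\beta,v_\alpha\big\rangle .
\end{equation}
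Modulo order $-1$ we have $P_\alpha=\Lambda^\sigma p_\alpha(T)\Lambda^{-\sigma}+t\,{\rm Op}(u_\alpha)$ on $\Gamma$. By \eqref{eq:ell} and \eqref{eq:b}, the matrix $([P_\alpha,P_\beta^*])$ is therefore equal on $\Gamma$ to
\[
L^0+t\,{\rm Op}(b(w))+\sum_\gamma\big({\rm Op}(Q_\gamma)P_\gamma+P_\gamma^*{\rm Op}(Q_\gamma)^*\big)+R_0+R_t .
\]
Here $R_0$ has order $0$ and is independent of $t$, and $R_t$ has order $-1$. The operator $L^0$ is a fixed symmetric operator of order one, whose principal symbol is nonnegative and equals $\ell^0$ on $\Gamma$. The terms containing $Q_\gamma$ are bounded below by $-\sum\|P_\gamma g_1\|^2-C\|v\|^2$. Also $C_t\|v\|_{-1/2}^2\leq\|v\|^2+C_t'\|g\|_{-1}^2$. So \eqref{eq:bochner} is at least
\begin{equation}\label{eq:lower}
\langle L^0v,v\rangle+t\,{\rm Re}\langle{\rm Op}(b(w))v,v\rangle-C\|v\|^2-C_t\|g\|_{-1}^2 .
\end{equation}

Consider cases (a) and (b). Since $w$ is admissible, there is $\kappa_1>0$ such that $b(w)+\kappa_1\ell^0/|\xi|$ is positive definite at $\rho$. After shrinking $\Gamma$, it is uniformly positive definite on $\Gamma$. Put $v'=(1-\frac12t\kappa_1\Lambda^{-1})v$. Up to an error bounded by $C_t\|v\|^2_{-1/2}+C_t\|g\|_{-1}^2$, the first two terms of \eqref{eq:lower} equal
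\[
\langle L^0v',v'\rangle+t\,{\rm Re}\big\langle{\rm Op}\big(b(w)+\kappa_1\ell^0/|\xi|\big)v,v\big\rangle .
\]
The sharp G\aa rding inequality for systems says that a symmetric first order operator with nonnegative principal symbol is bounded below in $L^2$ (\cite{LN}, cf.\ \cite[Section 18.1]{H2}). So the first term is at least $-C\|v'\|^2\geq-2C\|v\|^2-C_t\|g\|_{-1}^2$. By the ordinary G\aa rding inequality, the second is at least $ct\|v\|^2-C_t\|g\|_{-1}^2$. Thus \eqref{eq:bochner} is at least $(ct-C)\|g_1\|^2-C_t\|g\|_{-1}^2$. This proves the lemma for large $t$.

In case (c) we have $\ell^0\geq c|\xi|$ on $\Gamma$. Then \eqref{eq:lower} gives
\[
\|g_1\|_{1/2}\lesssim\|\K g_1\|+\|\K^*g_1\|+\|g_1\|+\|g\|_{-1}.
\]
The same proof applies to $g_1=\Lambda^{-1/2}\chi g$. The commutators of $\Lambda^{-1/2}$ with $\K$ and $\K^*$ have order $-1/2$, and $\|\chi g\|_{-1/2}$ is absorbed by interpolation.
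\end{proof}

The matrices $G_j$ are not unitary, so Lemma \ref{lem:bochner} cannot be transferred directly to $\A$ and $\B$. We need a bilinear version of it.

It is convenient to work with \emph{null sequences}, by which we mean sequences $g=(g_\nu)$ tending weakly to $0$ in $L^2(M)$, with $t$ fixed. Write $|g|=\limsup\|g_\nu\|$. Operators of negative order are compact, so they send null sequences to sequences tending to $0$ in norm. Consequently $|Eg|\lesssim|g|$ whenever $E$ has order $0$ and a principal symbol independent of $t$. Put $\varepsilon=t^{-1/2}$ in cases (a) and (b), and $\varepsilon=0$ in case (c). Let $P$ have order one and a principal symbol independent of $t$. For $E$ as above and a cutoff $\chi$ we get
\begin{equation}\label{eq:comm}
|\Theta^{-1}[P,\chi]g|\lesssim\varepsilon|g|,\qquad
|\Theta^{-1}EP\chi g|\lesssim|\Theta^{-1}Pg|+\varepsilon|g| .
\end{equation}
Here we use that $\Theta^{-1}Pg$ is a null sequence as soon as it is bounded.

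\begin{lem}\label{lem:bilinear}
Let $\rho\in\Sigma$, $q\geq1$, and let $\chi$ be a cutoff. Let $g,g'$ be null sequences of smooth $q$-forms with
\[
|g|+|g'|\lesssim1,\qquad |\Theta^{-1}\K g|+|\Theta^{-1}\K^*g'|+\varepsilon\lesssim\delta<\infty .
\]
Then $\limsup|\langle\chi g_\nu,g_\nu'\rangle|\lesssim\mu+\delta/\mu$, uniformly in $0<\mu\leq1$.
\end{lem}
\begin{proof}
The operator $D=\K\Theta^{-1}$ from $(q-1)$-forms to $q$-forms is closed and densely defined. Put
\[
r=(1+\mu^{-2}DD^*)^{-1}g,\qquad y=\mu^{-2}D^*r .
\]
Then $g=r+Dy$ and $\|r_\nu\|^2+\mu^2\|y_\nu\|^2=\langle g_\nu,r_\nu\rangle$. So $r$ and $y$ depend linearly and boundedly on $g$. They are null sequences with
\[
|r|\lesssim1,\qquad |y|\lesssim\mu^{-1},\qquad |\Theta^{-1}\K^*r|=\mu^2|y|\lesssim\mu .
\]
Moreover $\chi\K r=\chi\K g-\chi\K^2\Theta^{-1}y$, and $\chi\K^2$ is smoothing. By \eqref{eq:comm},
\[
|\Theta^{-1}\K\chi r|\lesssim\delta,\qquad |\Theta^{-1}\K^*\chi r|\lesssim\mu+\delta .
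\]
Lemma \ref{lem:bochner} gives $|\chi r|\lesssim\mu+\delta$. Finally,
\[
\langle\chi g_\nu,g_\nu'\rangle=\langle\chi r_\nu,g_\nu'\rangle+\langle y_\nu,\Theta^{-1}\K^*\chi^*g_\nu'\rangle,
\]
and $|\Theta^{-1}\K^*\chi^*g'|\lesssim\delta$ by \eqref{eq:comm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
Let $f$ be a null sequence of smooth functions with $\|f_\nu\|=1$ and
\[
\delta:=|\Theta^{-1}\A^*f|+|\Theta^{-1}\B f|+\varepsilon<\infty .
\]
We show that $\delta\geq c_0$, where $c_0>0$ is independent of $f$ and $t$.

Fix $\rho$ and cutoffs $\chi,\chi_1$ with $\chi_1=1$ near the microsupport of $\chi$. Put
\[
g=G_j(T)^\Phi\chi_1f,\qquad g'=\big(G_j^{-1}(T)^\Phi\big)^*\chi_1f .
\]
Then $|g|+|g'|\lesssim1$ and $\langle\chi g_\nu,g_\nu'\rangle-\langle\chi f_\nu,f_\nu\rangle\to0$. By \eqref{eq:normal}, microlocally on $\Gamma$,
\[
\mathbf K_j(T)^\Phi G_j(T)^\Phi=E\B,\qquad G_j^{-1}(T)^\Phi\,\mathbf K_{j-1}(T)^\Phi=\A E',
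\]
where $E,E'$ have order $0$ and principal symbols independent of $t$. So \eqref{eq:comm} gives
\begin{equation}\label{eq:gg}
\big|\Theta^{-1}\mathbf K_j(T)^\Phi g\big|+\big|\Theta^{-1}\big(\mathbf K_{j-1}(T)^\Phi\big)^*g'\big|\lesssim\delta .
\end{equation}
We estimate $\langle\chi g_\nu,g_\nu'\rangle$ on each summand of $\mathbf K$.

Consider first the components in the summand $l\Upsilon$. The operator $l(T)^\Phi$ is elliptic of order one on $\Gamma$, and $\Lambda^{-1}\Theta$ is compact. So \eqref{eq:gg} implies $|\chi\Upsilon_jg|=|\chi^*\Upsilon_{j-1}^*g'|=0$. By exactness, ${\rm Id}=\Upsilon'\Upsilon_j+\Upsilon_{j-1}\Upsilon''$ for some constant matrices $\Upsilon',\Upsilon''$. Hence the contribution of this summand tends to $0$.

The Koszul summand occurs only if $\rho\in\Sigma$. Since $p_0(T)=0$, the operator $K_j(T)^\Phi$ is $\K\oplus(-\K)$ with respect to the splitting
\[
\Lambda^j\C^{2n-1}=\Lambda^j\C^{2n-2}\oplus\big(\eta^0\wedge\Lambda^{j-1}\C^{2n-2}\big).
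\]
Lemma \ref{lem:bilinear} applies to the first part, and also to the second if $j\geq2$. If $j=1$, the second part of $g$ is $\iota g$. By Lemma \ref{lem:alg}\,(3), up to a smoothing term, $\iota g$ is obtained by applying an operator of order $-1$ to $\B\chi_1f$. Hence $|\iota g|=0$.

We have proved that $\limsup|\langle\chi f_\nu,f_\nu\rangle|\lesssim\mu+\delta/\mu$. Summing over a finite microlocal partition of unity gives $1\leq C(\mu+\delta/\mu)$, where we may assume $C\geq1$. The choice $\mu=1/(2C)$ yields $\delta\geq c_0:=1/(4C^2)$.

We may assume $\varepsilon\leq c_0/2$, by increasing $t$ in cases (a) and (b). Suppose that the inequality
\[
\|f\|\leq\frac4{c_0}\left(\|\Theta^{-1}\A^*f\|+\|\Theta^{-1}\B f\|\right)+C'\|f\|_{-1}
\]
failed for every $C'$. We would get smooth $f_\nu$ with $\|f_\nu\|=1$, $\|f_\nu\|_{-1}\to0$ and $\delta\leq3c_0/4$. They form a null sequence, which is a contradiction.
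\end{proof}

\subsection{The regularity lemma}
In cases (a) and (b), the estimate \eqref{eq:basic} reads
\begin{equation}\label{eq:tbasic}
t^{1/2}\|f\|\lesssim\|\A^*f\|+\|\B f\|+C_t\|f\|_{-1}.
\end{equation}
The embedding $L^2\subset W^{-1}$ is compact. By the usual Hilbert space argument \cite[Section 1.1]{H1}, $\A$ and $\A^*$ have closed ranges, and
\begin{equation}\label{eq:hodge}
\ker\B={\rm ran}\,\A\oplus\mathcal N,\qquad \mathcal N:=\ker\A^*\cap\ker\B,\qquad \dim\mathcal N<\infty .
\end{equation}

\begin{lem}\label{lem:reg}
In cases (a) and (b), let $t$ be large. Then $\mathcal N\subset W^1$. For $f\in W^1\cap{\rm ran}\,\A$, the solution of $\A u=f$ of least norm belongs to $W^1$.
\end{lem}
\begin{proof}
The solution of least norm is $u=\A^*v$ for some $v\in{\rm ran}\,\A\subset\ker\B$. So both assertions follow if we show that $u,v\in W^1$ whenever
\[
u,v\in L^2,\qquad \B v=0,\qquad \A^*v=u,\qquad \A u=f\in W^1 .
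\]
For $\lambda>0$ put $\Lambda_\lambda=\Lambda(1+\lambda\Lambda)^{-1}$, $u_\lambda=\Lambda_\lambda u$ and $v_\lambda=\Lambda_\lambda v$. We write $O(1)$ for quantities which stay bounded as $\lambda\to0$, with bounds that may depend on $t,u,v,f$.

For $P=\A,\A^*,\B$ we have the identity
\[
[P,\Lambda_\lambda]=(1+\lambda\Lambda)^{-1}\,[P,\Lambda]\Lambda^{-1}\,\Lambda_\lambda .
\]
The operator $[P,\Lambda]\Lambda^{-1}$ has order $0$ and a principal symbol independent of $t$. Since $\|v_\lambda\|_{-1}\leq\|v\|$, we get $\|[P,\Lambda_\lambda]v\|\lesssim\|v_\lambda\|+O(1)$, and likewise for $u$. Hence
\[
\|u_\lambda\|^2=\langle\A u_\lambda,v_\lambda\rangle-\langle u_\lambda,[\A^*,\Lambda_\lambda]v\rangle\lesssim\big(\|u_\lambda\|+O(1)\big)\big(\|v_\lambda\|+O(1)\big).
\]
It follows that $\|u_\lambda\|\lesssim\|v_\lambda\|+O(1)$. Now \eqref{eq:tbasic}, applied to $v_\lambda$, gives $t^{1/2}\|v_\lambda\|\lesssim\|v_\lambda\|+O(1)$. For large $t$, the norms $\|v_\lambda\|$ and $\|u_\lambda\|$ therefore stay bounded as $\lambda\to0$. So $u,v\in W^1$.
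\end{proof}

Call $s$ \emph{good} if it is the order of $\Phi$ in case (a) or (b), for some $t$ so large that \eqref{eq:tbasic} and Lemma \ref{lem:reg} hold for all $j\geq1$. All sufficiently negative $s$ are good, and under $(*)$ every real $s$ is good.

For good $s$, the space $\mathcal H^j_s$ is finite dimensional by \eqref{eq:iso} and \eqref{eq:hodge}. The two assertions of Lemma \ref{lem:reg} show that the natural map $\mathcal H^j_{s+1}\to\mathcal H^j_s$ is surjective and injective. Let $\mathcal H^j_{-\infty}$ be defined as in \eqref{eq:Hs}, with arbitrary distributions on $M$. It is the direct limit of $\mathcal H^j_s\to\mathcal H^j_{s-1}\to\cdots$. Therefore
\begin{equation}\label{eq:stable}
\mathcal H^j_s\cong\mathcal H^j_{-\infty}\quad\text{for good }s,\qquad \dim\mathcal H^j_{-\infty}<\infty\qquad(j\geq1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\mathcal W=\bigcup_sW^s(\Omega)$, and let $\mathbf H^j$ be the cohomology of $(\mathcal W\otimes\V_j,\D_j)$. By Lemma \ref{lem:harm}, the Poisson operator induces a surjection $\mathcal H^j_{-\infty}\to\mathbf H^j$ for $j\geq1$. So these spaces $\mathbf H^j$ are finite dimensional.

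\emph{Step 1: $\mathbf H^j=0$ for $j\geq1$.} Otherwise, let $j\geq1$ be the largest index with $\mathbf H^j\neq0$. The derivatives $\partial_l$ act on $\mathbf H^j$ and commute. Their transposes have a common eigenvector. So there is $a\in\C^{4n}$ with
\begin{equation}\label{eq:corner}
\mathbf H^j\Big/\sum_l(\partial_l-a_l)\mathbf H^j\neq0 .
\end{equation}
Consider the double complex $\mathcal W\otimes\Lambda^q\C^{4n}\otimes\V_r$, with the differentials $\D_r$ and
\[
d_a=\sum_l(\partial_l-a_l)\,dx_l\wedge\;=\;e^{a\cdot x}\,d\,e^{-a\cdot x}.
\]
Take cohomology first for $\D$ and then for $d_a$. The resulting terms $E_2^{q,r}$ vanish for $q>4n$ and for $r>j$, and $E_2^{4n,j}$ is the space \eqref{eq:corner}. This corner term survives. So the total cohomology is nonzero in degree $4n+j$.

On the other hand, the de Rham complex with coefficients in $\mathcal W$ computes $H^*(\Omega,\C)$. Indeed, on a bounded Lipschitz domain the cohomology of $(W^{s-q}(\Omega,\Lambda^q),d)$ is represented, for all real $s$, by the same finite dimensional space of smooth forms \cite[Theorem 1.1]{CM}. Thus the other spectral sequence starts from $H^q(\Omega,\C)\otimes\V_r$. By Proposition \ref{prop:top}, this vanishes unless $q\leq2n$ and $r\leq2n$. So the total cohomology vanishes in degrees above $4n$, a contradiction.

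\emph{Step 2: $\mathcal H^j_{-\infty}=0$ for $j\geq1$.} Let $f$ be a distribution on $M$ with $Bf=0$. By Step 1, $\mathcal Pf=\D_{j-1}u$ for some $u\in\mathcal W\otimes\V_{j-1}$. It suffices to show that $u$ can be chosen harmonic. If $j=1$, then $\Delta u=h_1\mathcal Pf=0$. If $j\geq2$, then $\Delta u$ is $\D_{j-1}$-closed. By Step 1 and the surjectivity of $\Delta$ on $\mathcal W$, we have $\Delta u=\D_{j-2}\Delta v$ for some $v$. Replace $u$ by $u-\D_{j-2}v$.

\emph{Step 3: the Sobolev estimates.} By \eqref{eq:stable}, $\mathcal H^j_s=0$ for all good $s$. Suppose that $s-1/2$ is good, and let $f\in W^s(\Omega,\V_j)$ be closed. By Lemma \ref{lem:harm},
\[
f=\D_{j-1}u_1+\mathcal Pf_1,\qquad u_1\in W^{s+m}(\Omega),\quad f_1\in W^{s-1/2}(M),\quad Bf_1=0 .
\]
Then $f_1=Au_2$ with $u_2\in W^{s+m-3/2}(M)$. So $u=u_1+\mathcal Pu_2$ is a solution in $W^{s+m-1}(\Omega)$. By the closed graph theorem, the solution of least norm in this space satisfies \eqref{eq:sob}. This proves (3) and the first assertion of (1).

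For (2) we use case (c). The estimate \eqref{eq:basic} gives a decomposition as in \eqref{eq:hodge} for the operators $\A\Theta^{-1}$ and $\Theta^{-1}\B$, namely
\[
\ker\B={\rm ran}(\A\Lambda^{-1/2})\oplus(\ker\A^*\cap\ker\B).
\]
Strict pseudoconvexity implies $(*)$, so $\mathcal H^j_\sigma=0$. By \eqref{eq:iso}, $\ker\B={\rm ran}\,\A$, and the last summand vanishes. Thus $u_2$ can be chosen in $W^{s+m-1}(M)$, and then $u\in W^{s+m-1/2}(\Omega)$. The estimate follows as before.

\emph{Step 4: smooth solutions.} Assume $(*)$, and use case (a). If $u\in\ker\A$, then $J_\lambda u\to u$ and $\A J_\lambda u\to0$ in $L^2$. Let $u'_\lambda$ be the solution of least norm of $\A u_\lambda'=\A J_\lambda u$. It tends to $0$, and it lies in $W^1$ by Lemma \ref{lem:reg}. So the functions $J_\lambda u-u_\lambda'\in\ker\A\cap W^1$ converge to $u$. Since $\sigma$ is arbitrary, $\ker A\cap W^{r+1}(M)$ is dense in $\ker A\cap W^r(M)$ for every $r$.

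If $f$ is smooth on $\overline\Omega$, then $u_1$ and $f_1$ in Step 3 can be taken smooth. For $r=1,2,\ldots$ there is $v_r\in W^r(M)$ with $Av_r=f_1$. By the density just proved, we can successively change $v_{r+1}$ by an element of $\ker A\cap W^{r+1}$ so that $\|v_{r+1}-v_r\|_r\leq2^{-r}$. The limit $v$ is smooth, and $u_1+\mathcal Pv$ is the required solution. \qed

\subsection{Proof of Theorem \ref{thm:neumann}}
The norms of $L^2_\varphi$ and $L^2$ are equivalent. By Theorem \ref{thm:main}\,(1) with $s=0$, the maximal operators satisfy ${\rm ran}\,\D_{j-1}=\ker\D_j$ for every $j\geq1$. Let $S_j$ send $f\in\ker\D_j$ to the solution of \eqref{eq:main} of least $L^2_\varphi$ norm, and let $S_j=0$ on $(\ker\D_j)^\perp$. This operator is bounded.

For $f\in{\rm Dom}(\D_{j-1}^*)\cap{\rm Dom}(\D_j)$, the orthogonal components of $f$ in $\ker\D_j$ and $(\ker\D_j)^\perp$ are $S_j^*\D_{j-1}^*f$ and $S_{j+1}\D_jf$. This gives \eqref{eq:L2}. The same decomposition shows that
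\[
N_\varphi=S_j^*S_j+S_{j+1}S_{j+1}^*
\]
is the inverse of $\Box_\varphi$, and that $\D_{j-1}^*N_\varphi=S_j$.

If $\Omega$ is strictly pseudoconvex, Theorem \ref{thm:main}\,(2) and Rellich's lemma give a compact solution operator in each degree. Composing it with orthogonal projections gives $S_j$. So $S_j$, $S_{j+1}$ and $N_\varphi$ are compact. \qed

\begin{rem}
{\rm(1)} The assumption $n\geq2$ was used only in Proposition \ref{prop:top}. For $n=1$ we have $H_x=0$, and pseudoconvexity is vacuous. So both theorems hold for every smooth bounded domain in $\mathbb R^4$ with $H^3(\Omega,\C)=0$, with no curvature assumption.

{\rm(2)} Functions annihilated by $\D_0$ are harmonic by Lemma \ref{lem:alg}\,(1). Iterating the density statement of Step 4 with $j=1$ therefore shows the following. Under the assumptions of Theorem \ref{thm:main}\,(1), the functions in $\ker\D_0$ which are smooth on $\overline\Omega$ are dense in the $k$-Bergman space $\ker\D_0\cap L^2(\Omega,\V_0)$.
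\end{rem}

\end{document}
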